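# Irreducible q-tetrahedron modules for tridiagonal pairs of q-Racah type over any field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terwilliger attached two modules for the $q$-tetrahedron algebra $\boxtimes_q$ to a tridiagonal pair $A,A^*$ of $q$-Racah type. These modules recover $A$ but in general not $A^*$, and they are usually reducible. Under the same hypotheses, which allow any field and allow $q$ to be a root of unity, we classify the module structures given by four flags for which $A=ax_{01}+a^{-1}x_{12}$ and $A^*=b^{-1}x_{23}+bx_{30}$. They are irreducible and always exist after a finite field extension. We count them and determine which are defined over the ground field. As a consequence, the Ito–Tanabe–Terwilliger product formula for the shape holds for every pair of $q$-Racah type.

## 1. Introduction

### Setting

Let $\Phi$ be a tridiagonal (TD) system on a finite-dimensional space $V$ over a field $\mathbb F$. It consists of diagonalizable maps $A,A^*$ with ordered eigenspaces $V_0,\dots,V_d$ and $V_0^*,\dots,V_d^*$ such that
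$$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad AV_i^*\subseteq V^*_{i-1}+V^*_i+V^*_{i+1},$$
and $V$ is irreducible under $A,A^*$. Put $\rho_i=\dim V_i=\dim V_i^*$. The system is *sharp* if $\rho_0=1$.

As in [T], assume that $d\ge1$ and that $\Phi$ has *$q$-Racah type*: its eigenvalues are
$$\theta_i=aq^{d-2i}+a^{-1}q^{2i-d},\qquad \theta_i^*=bq^{d-2i}+b^{-1}q^{2i-d},$$
with $a,b,q\in\mathbb F^\times$ and $q^4\neq1$. Write $\{m\}=q^m-q^{-m}$. Since the $\theta_i$ are distinct, $\{i\}\ne0$ for $1\le i\le d$.

The split decomposition is $V=\bigoplus U_i$, where $U_i=(V_0^*+\dots+V_i^*)\cap(V_i+\dots+V_d)$. Let $K$ act on $U_i$ as $q^{d-2i}$. The maps
$$R=A-aK-a^{-1}K^{-1},\qquad L=A^*-bK-b^{-1}K^{-1}$$
have degrees $1$ and $-1$.

Call $(X,Y)$ a *Weyl pair* if $qXY-q^{-1}YX=q-q^{-1}$. The algebra $\boxtimes_q$ has generators $x_{ij}$, for $i,j\in\mathbb Z_4$ with $j-i\in\{1,2\}$, and the following relations:

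- $x_{i,i+2}x_{i+2,i}=1$;
- $(x_{ij},x_{jk})$ is a Weyl pair when $k\ne i$;
- $x_{i,i+1}$ and $x_{i+2,i+3}$ satisfy the cubic $q$-Serre relations.

We call the generators $x_{i,i+1}$ the *sides*.

### Previous results

Terwilliger [T, Theorem 18.1] makes $V$ a $\boxtimes_q$-module with $x_{31}=K$ and $A=ax_{01}+a^{-1}x_{12}$. This module is $a$-segregated in the sense of [T, Definition 16.1]. Reversing the order of the $V_i$ replaces $K$ by a map $B$ and gives his second module.

He notes in [T, §19] that the natural guess $A^*=b^{-1}x_{23}+bx_{30}$ fails for these modules. Moreover, their generators lie in the algebra generated by $A,K,B$, which preserves $\mathbb F[A]V_0^*$. So the modules are reducible unless all $\rho_i$ are equal.

For algebraically closed fields and $q$ not a root of unity, irreducible $\boxtimes_q$-structures were constructed for two degenerate types of TD pair in [IT1] and [FN].

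The strongest result for $q$-Racah type is due to Ito and Terwilliger [IT2]. For $\mathbb F=\mathbb C$ and $q$ not a root of unity, they realize every pair on a tensor product of evaluation modules for the quantum loop algebra. They determine all such tensor products and deduce the shape formula conjectured in [ITT]. Together with [IT1], this essentially gives Theorem 1 below in that case, and I claim no novelty there. A tensor product description of TD pairs over $\mathbb C$ is also announced in [I], with proofs deferred.

For general $\mathbb F$ and $q$, sharp pairs are classified by numerical parameters [IT3, INT]. That classification gives neither a $\boxtimes_q$-action nor the dimension of $V$. The best result on the shape that I know in this generality is the bound $\rho_i\le\rho_0\binom di$ of [NT].

### New results

A *flag* is a chain $0\ne F_0\subsetneq\dots\subsetneq F_d=V$. Flags $F,G$ are *opposite* if $F_i\oplus G_{d-1-i}=V$ for $0\le i<d$. In that case $V=\bigoplus_i F_i\cap G_{d-i}$, and we let $\langle F,G\rangle$ act on the $i$th summand as $q^{d-2i}$. This operator determines both flags.

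A $\boxtimes_q$-module is *flagged* if $x_{ij}=\langle F^i,F^j\rangle$ for four mutually opposite flags. This description comes from [IT1]. A **realization** of $\Phi$ is a flagged module structure on $V$ with
$$A=ax_{01}+a^{-1}x_{12},\qquad A^*=b^{-1}x_{23}+bx_{30}.\tag{1}$$
Every realization has $x_{31}=K$. Conversely, if $q^{2d+2}\neq1$, every module structure with $x_{31}=K$ is flagged (§3). If $q^{2d+2}=1$, Theorem 1 still holds, but I do not classify unflagged structures.

Let $\mathbb K$ be the commutant of $A,A^*$. It is a field of degree $\rho_0$ over $\mathbb F$ (§2). Let $\Omega$ be its algebraic closure. The map $L^iR^i$ acts on $U_0$ as a scalar $\zeta_i\in\mathbb K$. With $\eta_k=abq^{2k}+(ab)^{-1}q^{-2k}$, the Drinfeld polynomial of [IT2, IT3] is, in our normalization,
$$P(x)=\sum_{i=0}^d\frac{(-1)^i\zeta_i}{(\{1\}\cdots\{i\})^2}\prod_{k=0}^{d-i-1}(x-\eta_k).\tag{2}$$
Put $\bar z=a^2b^{-2}z^{-1}$ and $\gamma(z)=a^{-1}b(z+\bar z)$. Let $Z$ be the multiset of the $2d$ roots of $z^dP(\gamma(z))$ in $\Omega$.

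A *string* is a set $S(n,t)=\{tq^{1-n},tq^{3-n},\dots,tq^{n-1}\}$ with $t\in\Omega^\times$ and $1\le n\le d$. Two strings are *separated* if they are disjoint and no element of one is $q^{\pm2}$ times an element of the other. They are *linked* if they are neither nested nor separated.

A family $S_1,\dots,S_r$ is *general* if no two members are linked. Following [IT2], it is *strongly general* if, for $j\ne k$, $S_j$ is linked to neither $S_k$ nor $\bar S_k$. Sums of strings are multiset sums. The evaluation module $V(S)$, of dimension $|S|+1$, is defined in §4.

**Theorem 1.** *Let $\Phi$ have $q$-Racah type over any field.*

**(a)** *There is a strongly general family with $Z=\sum_{k=1}^r(S_k+\bar S_k)$. It is unique up to order and replacements $S_k\mapsto\bar S_k$.*

**(b)** *Let $\mathcal P$ be the set of polynomials $\prod_k\prod_{s\in T_k}(z-s)$ with $T_k\in\{S_k,\bar S_k\}$. The realizations of $\Phi$ are in bijection with $\mathcal P\cap\mathbb K[z]$. They are irreducible, $\mathbb K$-linear and pairwise nonisomorphic. After extending scalars from $\mathbb K$ to $\Omega$, the realization attached to $(T_k)$ becomes $V(T_1)\otimes\dots\otimes V(T_r)$, with the factors ordered by decreasing size.*

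**(c)** *We have $|\mathcal P|=\prod(m_S+1)$. The product is over unordered pairs $\{S,\bar S\}$ with $S\ne\bar S$, and $m_S$ is the number of $k$ with $S_k\in\{S,\bar S\}$. If $\mathbb F$ is algebraically closed, this is the number of realizations, so at least one exists.*

**(d)** *The shape is given by*
$$\sum_{i=0}^d\rho_i\lambda^i=\rho_0\prod_{k=1}^r\bigl(1+\lambda+\dots+\lambda^{|S_k|}\bigr).$$

A field extension can be necessary. For $\mathbb F=\mathbb R$, $d=1$ and $P(x)=x$, we have $Z=\{\pm\sqrt{-1}\,a/b\}$. There are then two realizations over $\mathbb C$ and none over $\mathbb R$.

The same tools place Terwilliger's module in a one-parameter family.

**Theorem 2.** *Let $t\in\mathbb F^\times$ satisfy $1,a^2\notin S(d,t)$. Then $V$ has a $t$-segregated $\boxtimes_q$-module structure with $x_{31}=K$ and $A=ax_{01}+a^{-1}x_{12}$. It is unique if $q^{2d+2}\ne1$. The value $t=a$ treated in [T] is always allowed.*

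The main step is an irreducibility theorem, Proposition 7, valid in every characteristic and at roots of unity. Its proof uses Sklyanin's double-row operator [S] and adapts the singular vector induction used by Molev for twisted Yangians [M].

## 2. Preliminaries

It is convenient to allow eigenvalues
$$\theta_i=\alpha_+q^{d-2i}+\alpha_-q^{2i-d},\qquad \theta_i^*=\beta_+q^{d-2i}+\beta_-q^{2i-d},$$
and to put
$$\eta_k=\alpha_+\beta_+q^{2k}+\alpha_-\beta_-q^{-2k},\qquad \gamma(z)=\alpha_-\beta_+z+\alpha_+\beta_-z^{-1}.$$
The default is $(\alpha_+,\alpha_-,\beta_+,\beta_-)=(a,a^{-1},b,b^{-1})$. We also use the *geometric parameters* $(0,1,1,0)$, for which $\eta_k=0$ and $\gamma(z)=z$.

Let $M=\bigoplus_{i=0}^dM_i$, with $M_0$ spanned by $\omega\neq0$, and let $R,L$ have degrees $1,-1$. Define $\zeta_i$ by $L^iR^i\omega=\zeta_i\omega$, and define $P$ by (2). If the $\theta_i$ are distinct and the $\theta_i^*$ are distinct, put
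$$\xi=\sum_{i=0}^d\frac{\zeta_i}{\prod_{j=1}^i(\theta_0-\theta_j)(\theta^*_0-\theta_j^*)}.$$
Since $(\theta_0-\theta_j)(\theta_0^*-\theta_j^*)=\{j\}^2(\eta_{d-j}-\gamma(1))$, the value $P(\gamma(1))$ is a nonzero multiple of $\xi$. Also $P(\eta_0)$ is a nonzero multiple of $\zeta_d$.

We quote four results.

**(Q1)** [ITT, Theorem 4.6, Lemma 6.5] In any TD system, $V=\bigoplus U_i$, with $\sum_{j\le i}U_j=\sum_{j\le i}V_j^*$ and $\sum_{j\ge i}U_j=\sum_{j\ge i}V_j$. The maps $R,L$ acting on $U_i$ as $A-\theta_i$, $A^*-\theta_i^*$ have degrees $1,-1$. For $i\le d/2$, the map $R^{d-2i}:U_i\to U_{d-i}$ is bijective.

**(Q2)** [IT4, Theorem 4.12] The center of the algebra generated by a TD pair is a field of degree $\rho_0$. Over this field the pair is a sharp TD pair.

The commutant is a division algebra acting on $V_0^*$, so it has dimension at most $\rho_0$ and equals this center. In particular, a sharp pair stays irreducible under field extension.

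**(Q3)** [INT, Theorem 3.1] Over any field, sharp TD systems with given distinct eigenvalues of the above form are classified up to isomorphism by the sequences $(\zeta_i)$ with $\zeta_0=1$, $\zeta_d\neq0$, $\xi\ne0$.

Equivalently, they are classified by the monic polynomials $P$ of degree $d$ with $P(\eta_0)P(\gamma(1))\neq0$. For $\Phi$ we have $\eta_0=\gamma(a^2)$, so
$$1,\ a^2\notin Z.\tag{3}$$

**(Q4)** [T2, Proposition 5.6] If four sides satisfy the Weyl and $q$-Serre relations among themselves, then the operators (1) satisfy
$$[A,\ A^2A^*-(q^2+q^{-2})AA^*A+A^*A^2+\{2\}^2A^*]=0,$$
and also the relation with $A,A^*$ interchanged.

The next argument follows [IT2].

**Lemma 3.** *Let $M,R,L$ be as above, with distinct $\theta_i$, distinct $\theta^*_i$ and $\xi\ne0$. Suppose that $0$ and $M$ are the only graded subspaces stable under $R,L$. Then $M$ is irreducible under the maps $A,A^*$ acting on $M_i$ as $\theta_i+R$ and $\theta_i^*+L$.*

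*Proof.* Let $\mathcal O$ be the algebra generated by $A,A^*$. Let $\mathcal H$ be the algebra generated by $K$, which acts on $M_i$ as $q^{d-2i}$. Both $K^mA-q^{-2m}AK^m$ and $K^mA^*-q^{2m}A^*K^m$ lie in $\mathcal H$. Hence $R,L,K$ generate $\mathcal{OH}=\mathcal{HO}$, and so $\mathcal O\omega=M$.

Let $N\neq0$ be $\mathcal O$-stable. Then $\mathcal HN=M$, so $N\not\subseteq M_1+\dots+M_d$. The latter space is the sum of the eigenspaces of $A$ for $\theta_1,\dots,\theta_d$. Thus $N$ contains the $\theta_0$-eigenvector
$$w=\sum_i\frac{R^i\omega}{\prod_{j=1}^i(\theta_0-\theta_j)}.$$
The spectral projection of $A^*$ for $\theta_0^*$ acts on $M_i$ as $L^i/\prod_{j=1}^i(\theta_0^*-\theta_j^*)$. It sends $w$ to $\xi\omega$. So $\omega\in N$ and $N=M$. ∎

## 3. Flags

Say that $Y$ *shifts* a flag $F$ if $YF_i\subseteq F_{i+1}$ for all $i<d$.

**Lemma 4.** *Let $X=\langle F,G\rangle$.*

(i) *If $Y=\langle G,H\rangle$, the following are equivalent: $(X,Y)$ is a Weyl pair; $Y$ shifts $F$; $X$ shifts $H$.*

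(ii) *If $q^{2d+2}\ne1$ and $(X,Y)$ is a Weyl pair, then $Y=\langle G,H\rangle$ for some flag $H$.*

*Proof.* Put $X_i=F_i\cap G_{d-i}$, $X_{d+1}=0$ and $D=Y-X^{-1}$. The Weyl relation says that $XD=q^{-2}DX$.

(i) The maps $Y$ and $X^{-1}$ induce the same scalars on the quotients of $G$. Hence $DX_i\subseteq\sum_{j>i}X_j$. So the Weyl relation holds exactly when $DX_i\subseteq X_{i+1}$ for all $i$, that is, when $Y$ shifts $F$. For the other equivalence, replace $q$ by $q^{-1}$ and interchange $X,Y$.

(ii) Here $q^{-d-2}$ is not an eigenvalue of $X$, so $DX_i\subseteq X_{i+1}$ for all $i$. Thus $Y$ preserves $G$ and acts on $G_i/G_{i-1}$ as $q^{d-2i}$. These scalars are distinct, which gives the claim. ∎

Suppose that $q^{2d+2}\ne1$ and $x_{31}=K$. Every generator can be reached from $x_{31}$ through Weyl pairs. By (ii), every generator has the form $\langle F,G\rangle$, and the flags attached to each index $j$ agree. So the module is flagged.

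A *square* consists of flags $F^i$ $(i\in\mathbb Z_4)$, with $F^i$ opposite to $F^{i+1}$, such that consecutive sides $x_{i,i+1}=\langle F^i,F^{i+1}\rangle$ form Weyl pairs.

**Lemma 5.** *In a square, opposite sides act tridiagonally on each other's eigenspaces and satisfy the $q$-Serre relations. If the space is irreducible under the four sides, then $x_{12},x_{30}$ is a TD pair, and the four flags define a flagged $\boxtimes_q$-module.*

*Proof.* By Lemma 4(i), every side shifts all four flags. An operator that shifts $F$ and $G$ acts tridiagonally on the eigenspaces of $\langle F,G\rangle$. The $q$-Serre expression multiplies the block between eigenvalues $\lambda,\mu$ by $(\lambda-\mu)(\lambda-q^2\mu)(\lambda-q^{-2}\mu)$. It therefore vanishes.

For a subspace $N$, put $\mu_j=\sum_{i<d}\dim(N\cap F^j_i)$. Oppositeness gives
$$\mu_j+\mu_{j+1}\le d\dim N.$$
Equality holds exactly when $N$ splits along every decomposition $F^j_i\oplus F^{j+1}_{d-1-i}$, that is, when $N$ is stable under $x_{j,j+1}$.

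If $N$ is stable under $x_{12}$ and $x_{30}$, then $\sum_j\mu_j=2d\dim N$. This forces equality for $j=0,2$, so $N$ is stable under all four sides.

Under the irreducibility hypothesis, $x_{12},x_{30}$ is therefore a TD pair. Applying (Q1) with each choice of orderings shows that the four flags are mutually opposite. Define $x_{ij}=\langle F^i,F^j\rangle$. Every Weyl relation of $\boxtimes_q$ involves a side, and sides shift all four flags. So these relations hold by Lemma 4(i). ∎

## 4. Tensor products

A *graded module* is a space $M=\bigoplus_{i=0}^nM_i$, with $K=q^{n-2i}$ on $M_i$, together with maps $R_\pm$ of degree $1$ and $L_\pm$ of degree $-1$ satisfying
$$qR_+R_-=q^{-1}R_-R_+,\qquad qL_+R_+-q^{-1}R_+L_+=\{1\}(1-K^2),$$
$$qL_-L_+=q^{-1}L_+L_-,\qquad qR_-L_--q^{-1}L_-R_-=\{1\}(1-K^{-2}).$$
These are exactly the Weyl relations between the consecutive sides
$$x_{01}=K+R_+,\quad x_{12}=K^{-1}+R_-,\quad x_{23}=K^{-1}+L_-,\quad x_{30}=K+L_+.\tag{4}$$
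Put $R=\alpha_+R_++\alpha_-R_-$ and $L=\beta_+L_++\beta_-L_-$.

On a tensor product, let $Y_\pm$ act as $Y_\pm\otimes1+K^{\pm1}\otimes Y_\pm$, for $Y=R,L$. This operation is associative. It preserves the relations, because $R_\pm K=q^2KR_\pm$ and $KL_\pm=q^2L_\pm K$ make the cross terms cancel.

The evaluation module $V(n,t)$ has basis $v_0,\dots,v_n$, with $v_j$ in degree $j$. With $h_j=q^{n-2j+1}$, the action for $1\le j\le n$ is
$$R_+v_{j-1}=h_j\{j\}v_j,\qquad L_+v_j=-\{n-j+1\}v_{j-1},$$
$$R_-v_{j-1}=-t\{j\}v_j,\qquad L_-v_j=t^{-1}h_j^{-1}\{n-j+1\}v_{j-1}.$$
The relations follow from $h_{j+1}=q^{-2}h_j$ and
$$L_\pm R_\pm v_{j-1}=(1-q^{\mp2j})(1-q^{\pm2(n-j+1)})v_{j-1}.$$
Basis vectors with indices out of range are zero. For $S=S(n,t)$, write $V(S)=V(n,t)$.

**Lemma 6.** *Let $M=V(S_1)\otimes\dots\otimes V(S_r)$, where the $S_k=S(n_k,t_k)$ are any strings of total size $d$.*

(i) *The sides (4) form a square.*

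(ii) *If the $\theta_i$ are distinct and the $\theta_i^*$ are distinct, the operators (1) are diagonalizable and act tridiagonally on each other's eigenspaces.*

(iii) *For any $\alpha_\pm,\beta_\pm$, the polynomial (2) of $M$ is $\prod_k\prod_{s\in S_k}(x-\gamma(s))$.*

*Proof.* (i), (ii) All six operators are block triangular with distinct scalar diagonal blocks. So they are diagonalizable, and their spectral projections are given by Lagrange interpolation.

The required equalities of flags and the tridiagonality are then matrix identities over $\mathbb Z[q^{\pm1},a^{\pm1},b^{\pm1},t_k^{\pm1}]$ with the relevant eigenvalue differences inverted. It suffices to prove them when the parameters are indeterminates.

In that case (i) follows from Lemma 4(ii). By Lemma 5 and (Q4), the spectral projections $E_i$ of $A$ satisfy
$$(\theta_i-\theta_{j-1})(\theta_i-\theta_j)(\theta_i-\theta_{j+1})E_iA^*E_j=0,$$
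where $\theta_{-1},\theta_{d+1}$ are given by the same formula as the other $\theta_i$. Hence $E_iA^*E_j=0$ for $|i-j|>1$. The argument with $A,A^*$ interchanged is the same.

(iii) The map $v_j\mapsto q^{-j}v_j\otimes v_0+v_{j-1}\otimes v_1$ embeds $V(n,t)$ in $V(n-1,q^{-1}t)\otimes V(1,q^{n-1}t)$. Indeed, commutation with $R_\pm,L_\pm$ reduces to
$$\{m\}=q^{\pm1}\{m-1\}+q^{\mp(m-1)}\{1\}.$$
Such embeddings preserve the $\zeta_i$, so we may assume that all strings have size one.

Write $M=M'\otimes V(1,t)$, use primes for the data of $M'$, and put $g=q^{d-i}$. Summing over the step at which the last factor changes gives
$$R^i(\omega'\otimes v_0)=R^i\omega'\otimes v_0+\{i\}(\alpha_+g-\alpha_-tg^{-1})R^{i-1}\omega'\otimes v_1,$$
$$L^i(R^{i-1}\omega'\otimes v_1)=-\{i\}(\beta_+g-\beta_-t^{-1}g^{-1})\zeta'_{i-1}\,\omega'\otimes v_0.$$
Thus $\zeta_i=\zeta_i'+\{i\}^2(\gamma(t)-\eta_{d-i})\zeta'_{i-1}$, where $\zeta_d'=0$. Substitution in (2) gives $P=(x-\gamma(t))P'$. Induction on $d$ finishes the proof. ∎

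## 5. Irreducibility

In this section we work over $\Omega$, with the default parameters and arbitrary $a,b\in\Omega^\times$.

**Proposition 7.** *Let $S_k=S(n_k,t_k)$ be a strongly general family of total size $d$, with $n_1\ge\dots\ge n_r$. Suppose that $a^2\notin S_k\cup\bar S_k$ for all $k$. Then $M=\bigotimes_kV(S_k)$ has no proper nonzero graded subspace stable under $R,L$.*

*Proof.* **Step 1: the double-row operator.** Let $z$ be an indeterminate and extend scalars to $\Omega[z^{\pm1}]$. A bar denotes the substitution $z\mapsto\bar z$. Write $e_0,e_1$ for the basis of $V(1,z)$ or $V(1,\bar z)$. For $V(n,t)$, put
$$\mathsf A_j=zq^j-tq^{n+1-j},\qquad \mathsf B_j=-zq^j\{n+1-j\},$$
$$\mathsf C_j=-tq^{n+1-j}\{j\},\qquad \mathsf D_j=zq^{n+1-j}-tq^j.$$
The standard R-matrix $\sigma_z:V(n,t)\otimes V(1,z)\to V(1,z)\otimes V(n,t)$ is
$$v_j\otimes e_0\mapsto\mathsf A_j\,e_0\otimes v_j+\mathsf B_j\,e_1\otimes v_{j-1},$$
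$$v_{j-1}\otimes e_1\mapsto\mathsf C_j\,e_0\otimes v_j+\mathsf D_j\,e_1\otimes v_{j-1}.$$
It commutes with $R_\pm,L_\pm$. This is checked by substitution, using
$$\{j+1\}\{n-j\}-\{j\}\{n-j+1\}=\{1\}\{n-2j\}.$$
Define $\tau_z$ in the opposite direction by
$$e_0\otimes v_j\mapsto\mathsf D_j\,v_j\otimes e_0-\mathsf B_j\,v_{j-1}\otimes e_1,$$
$$e_1\otimes v_{j-1}\mapsto-\mathsf C_j\,v_j\otimes e_0+\mathsf A_j\,v_{j-1}\otimes e_1.$$
The determinant $\mathsf A_j\mathsf D_j-\mathsf B_j\mathsf C_j=(z-q^{n+1}t)(q^{n+1}z-t)$ is independent of $j$. So $\tau_z\sigma_z$ is a nonzero scalar, and $\tau_z$ also commutes with $R_\pm,L_\pm$.

Define a degree-preserving map $J:M\otimes V(1,z)\to M\otimes V(1,\bar z)$ recursively. For the empty tensor product, put $J=\operatorname{diag}(a^2-z,\,a^2-\bar z)$. For $M=M'\otimes V(n,t)$, put
$$J=(1\otimes\tau_{\bar z})(J'\otimes1)(1\otimes\sigma_z).$$

We claim that $J$ commutes with $R,L$. Put $\hat R=R/(a\{1\})$, $\hat L=-L/(b\{1\})$ and $u=K-a^{-2}zK^{-1}$. On $M\otimes V(1,z)$, the operators $\hat R,\hat L$ have the block forms
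$$\begin{pmatrix}\hat R&0\\u&\hat R\end{pmatrix},\qquad\begin{pmatrix}\hat L&\bar u\\0&\hat L\end{pmatrix}.\tag{5}$$
On $M\otimes V(1,\bar z)$, the entries $u$ and $\bar u$ are interchanged. This proves the claim for the empty product. For the inductive step, note that $R$ acts on a tensor product as $R\otimes1+aK\otimes R_++a^{-1}K^{-1}\otimes R_-$. So $J'\otimes1$ commutes with $R$, and likewise with $L$.

Write $J(w\otimes e_j)=\sum_iJ_{ij}w\otimes e_i$. The map $J_{10}$ lowers degree by one. The recursion gives
$$\begin{aligned}J_{10}(w\otimes v_j)={}&\mathsf A_j\bar{\mathsf A}_{j+1}J'_{10}w\otimes v_j\\&+(\mathsf B_j\bar{\mathsf A}_jJ'_{11}-\mathsf A_j\bar{\mathsf B}_jJ'_{00})w\otimes v_{j-1}\\&-\mathsf B_j\bar{\mathsf B}_{j-1}J'_{01}w\otimes v_{j-2},\end{aligned}\tag{6}$$
$$J_{00}\,\omega=(a^2-z)\prod_k(z-q^{n_k+1}t_k)(q^{n_k+1}\bar z-t_k)\,\omega.\tag{7}$$
It also shows that $J$ is congruent to a scalar matrix modulo $z-\bar z$. Hence $J_{10}$ and $J_{11}-J_{00}$ are divisible by $z-\bar z$.

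**Step 2: if $w\in M$ and $J_{10}w=0$, then $w\in M_0$.** Use induction on $r$, the case $r=0$ being trivial. Write $M=M'\otimes V(n,t)$ and $w=\sum_{j\le m}w_j\otimes v_j$ with $w_m\ne0$.

By (6), the coefficient of $v_m$ gives $J'_{10}w_m=0$. By induction we may assume $w_m=\omega'$. Suppose that $m\geq1$, and write $J'_{ii}\omega'=\kappa_i(z)\omega'$. The coefficient of $v_{m-1}$ gives
$$\bar{\mathsf A}_m\bigl(\mathsf A_{m-1}J'_{10}w_{m-1}+\mathsf B_m(\kappa_1-\kappa_0)\omega'\bigr)+(\mathsf B_m\bar{\mathsf A}_m-\mathsf A_m\bar{\mathsf B}_m)\kappa_0\,\omega'=0.\tag{8}$$
Put $s=tq^{n+1-2m}\in S_r$. Then
$$\bar{\mathsf A}_m=q^m(\bar z-s),\qquad \mathsf B_m\bar{\mathsf A}_m-\mathsf A_m\bar{\mathsf B}_m=q^{2m}\{n+1-m\}\,s\,(z-\bar z).$$
Both parentheses in (8) are divisible by $z-\bar z$. Divide by it, and then set $z=\bar s$. Since $\{n+1-m\}\ne0$, we obtain $\kappa_0(\bar s)=0$.

We have $\bar s\ne a^2$. So by (7) there is $k<r$ with $\bar s=q^{n_k+1}t_k$ or $s=q^{-n_k-1}t_k$. Thus $\bar S_r$ or $S_r$ contains a point adjacent to $S_k$. That point is outside $S_k$, because $q^{2i}\ne1$ for $1\le i\le d$. Since $n\le n_k$, the two strings are linked. This is a contradiction, so $m=0$.

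**Step 3: a subspace preserved by $J$.** Let $N$ be the largest graded $R,L$-stable subspace of $M_1+\dots+M_d$. Let $\phi_{ij}$ be the maps induced by $J_{ij}$, viewed as Laurent polynomials with coefficients in $\operatorname{Hom}(N,M/N)$. We show that they vanish. By (5),
$$[\hat R,\phi_{00}]=\phi_{01}u,\qquad[\hat L,\phi_{00}]=-u\phi_{10},\qquad[\hat R,\phi_{10}]=\phi_{11}u-\bar u\phi_{00},\tag{9}$$
$$[\hat R,\phi_{11}]=-\bar u\phi_{01},\qquad[\hat L,\phi_{11}]=\phi_{10}\bar u.\tag{10}$$
The leading terms in $z$ of $u$ and $\bar u$ are $-a^{-2}K^{-1}z$ and $K$, and both are invertible. So if $\phi_{00}=0$, then (9) shows that all $\phi_{ij}$ vanish.

Otherwise let $fz^e$ be the leading term of $\phi_{00}$. The map $f$ preserves the grading. By (9), the Laurent polynomials $\phi_{01},\phi_{10},\phi_{11}$ have degree at most $e-1$ in $z$. Their coefficients of $z^{e-1}$ are, respectively,
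$$-a^2[\hat R,f]K,\qquad a^2K[\hat L,f],\qquad-a^2K^2f.$$
Now (10) gives $[Y,K^2f]+K[Y,f]K=0$ for $Y=R,L$.

Write $YK=\epsilon KY$, where $\epsilon=q^{\pm2}$. The last equation becomes $(1+\epsilon)K[Y,Kf]=0$. Since $q^4\ne1$, the map $Kf$ commutes with $R$ and $L$. Its image is a nonzero graded stable subspace of $M/N$ with no component in degree zero. This contradicts the maximality of $N$.

**Step 4: conclusion.** Suppose that $N\ne0$, and take a nonzero homogeneous $w\in N$ of least degree. Step 3 gives $J_{10}w=0$, and Step 2 gives $w\in M_0$. This is impossible. So every nonzero graded stable subspace of $M$ contains $M_0$.

On the dual space $M^\vee$, take $L_\pm^{\mathsf T}$ as raising maps and $R_\pm^{\mathsf T}$ as lowering maps. Rescaling the dual bases identifies $M^\vee$ with $\bigotimes_kV(n_k,t_k^{-1})$. The maps $L^{\mathsf T},R^{\mathsf T}$ are its maps $R,L$ for the parameters $(b,a)$.

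The hypotheses persist, because inversion intertwines the two bar maps and $\overline{a^2}=b^{-2}$. So the annihilator of a proper graded stable subspace of $M$ contains $(M^\vee)_0$. Such a subspace does not contain $M_0$, and is therefore zero. ∎

**Corollary 8.** *Assume in addition that the $\theta_i$ are distinct, the $\theta_i^*$ are distinct, and $1\notin S_k\cup\bar S_k$ for all $k$. Then (1) defines a sharp TD system on $M$. Its split decomposition is the grading, and its polynomial is $\prod_k\prod_{s\in S_k}(x-\gamma(s))$.*

*Proof.* Lemma 6 gives tridiagonality and the polynomial. The polynomial does not vanish at $\gamma(1)$, so $\xi\ne0$. Irreducibility follows from Proposition 7 and Lemma 3. The triangular forms of $A,A^*$ identify the split decomposition. ∎

## 6. Strings

For $q$ not a root of unity, the next lemma is in [IT2]. In our setting $Z$ may cover an entire finite orbit of multiplication by $q^2$.

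**Lemma 9.** (i) *Every multiset of $d$ nonzero scalars is the sum of a general family, unique up to order.*

(ii) *Theorem 1(a) holds. Among the families with $\sum(S_k+\bar S_k)=Z$, the strongly general ones are exactly those that minimize $\prod(|S_k|+1)$.*

*Proof.* We prove (ii). Factoring $P$ gives a family of singletons with the required sum. Every such family has total size $d$.

Each $q^2$-orbit has more than $d$ elements. So if $S,T$ are linked and $|S|+|T|\le d$, then $S\cup T$ is a string, and $S\cap T$ is a string or empty. Moreover,
$$(|S\cup T|+1)(|S\cap T|+1)<(|S|+1)(|T|+1).$$
Hence every minimizing family is strongly general. It remains to prove uniqueness, which also gives the converse.

Fix a strongly general family. We claim that every string $S$ with $S+\bar S\subseteq Z$, as multisets, lies in a member of the list $S_1,\bar S_1,\dots,S_r,\bar S_r$.

Order each string by successive multiplication by $q^2$. Choose a member $T$ containing a longest possible initial segment of $S$, and subject to this, maximal under inclusion. Suppose that $S\not\subseteq T$. Let $y$ be the first element of $S$ outside $T$. Then $y$ immediately follows the last element of $T$.

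By maximality, any member containing $y$ is linked to $T$. So it is the partner $\bar T$ of $T$ in the list. Thus $y\in\bar T$, and $y$ has multiplicity one in $Z$. It follows that $y\notin\bar S$, that is, $\bar y\notin S$.

But $\bar y$ immediately precedes the first element of $\bar T$. Moving backwards along $S$ from $y$, we therefore never leave $\bar T$. So $\bar T$ contains a longer initial segment of $S$. This contradiction proves the claim.

Given two strongly general families, take a longest string occurring in either. By the claim, it or its bar occurs in the other. Remove these strings and use induction.

Part (i) has the same proof with the bars omitted. There no member can contain $y$, which is already a contradiction. ∎

## 7. Proof of Theorem 1

Let $p\in\Omega[z]$ be monic of degree $d$, with $p(0)p(1)\ne0$. Decompose its roots into a general family, ordered by decreasing size. Let $M_p$ be the corresponding tensor product.

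**Proposition 10.** *The sides (4) extend to a flagged $\boxtimes_q$-module structure on $M_p$. On it, $x_{12},x_{30}$ form a sharp TD system with geometric parameters and polynomial $p$.*

*Proof.* Apply Corollary 8 with auxiliary parameters $a',b'$ in place of $a,b$. The family is general and avoids $1$. So the hypotheses exclude only finitely many values of each of $a'$, $b'$ and $a'/b'$. Since $\Omega$ is infinite, suitable values exist.

Thus $M_p$ is irreducible under the four sides. Now apply Lemma 6(i), Lemma 5, and Lemma 6(iii) with the geometric parameters. ∎

Part (a) of Theorem 1 was proved in Lemma 9.

**Proof of (d).** By (3), Corollary 8 applies to the family in (a). It gives a TD system over $\Omega$ with polynomial $P$. By (Q2) and (Q3), this system is isomorphic to the one on $V\otimes_{\mathbb K}\Omega$. Comparing graded dimensions proves (d). In particular,
$$\dim_{\mathbb K}V=\prod_k(|S_k|+1).\tag{11}$$

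**Proof of (b).** Consider a realization. By (1), it is irreducible under the four sides.

Grade $V$ by the spaces $F^3_i\cap F^1_{d-i}$. Each side preserves one of the flags $F^1,F^3$ and shifts the other. So the sides have the form (4), with $x_{31}$ in place of $K$. By (1),
$$F^3_i=V_0^*+\dots+V_i^*,\qquad F^1_{d-i}=V_i+\dots+V_d.$$
Hence $x_{31}=K$.

By Lemma 5, $x_{12},x_{30}$ is a TD pair. By (Q2), its commutant has dimension $\dim F^3_0=\rho_0$. This commutant preserves the four flags, so it commutes with every generator and hence with $A,A^*$. It therefore equals $\mathbb K$, and the realization is $\mathbb K$-linear.

Over $\mathbb K$, the pair $x_{12},x_{30}$ is sharp. Let $p\in\mathbb K[z]$ be its polynomial for the geometric parameters. By (Q3), $p(0)p(1)\ne0$. We show that the assignment of $p$ is the required bijection. We use repeatedly that $x_{12},x_{30}$ determine the four flags, and hence the whole module.

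*The polynomial $p$ lies in $\mathcal P$.* By Proposition 10 and (Q3), $V\otimes_{\mathbb K}\Omega\cong M_p$ as $\boxtimes_q$-modules. Let $(T_k)$ be the general family of $p$. Lemma 6(iii), with the default parameters, gives $\sum(T_k+\bar T_k)=Z$. By (11),
$$\prod(|T_k|+1)=\prod(|S_k|+1).$$
By Lemma 9(ii), the family $(T_k)$ is strongly general, and so $p\in\mathcal P$.

*Injectivity.* Two realizations with the same $p$ are isomorphic by (Q3). Any isomorphism between realizations commutes with $A,A^*$, so it lies in $\mathbb K$. Since realizations are $\mathbb K$-linear, isomorphic realizations are equal.

*Surjectivity.* Let $p\in\mathcal P\cap\mathbb K[z]$. Its roots are nonzero, and $p(1)\ne0$ by (3). By (Q3), there is a sharp TD system over $\mathbb K$, on a space $V'$, with geometric parameters and polynomial $p$. Over $\Omega$ it is isomorphic to the system $x_{12},x_{30}$ on $M_p$.

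Its four eigenspace flags are defined over $\mathbb K$. They make $V'$ a flagged module, since oppositeness and the relations can be checked over $\Omega$. By Corollary 8, the operators (1) on $V'$ form a TD system with polynomial $P$ over $\Omega$, and hence over $\mathbb K$. By (Q3), this system is isomorphic to $\Phi$. Transporting the module structure to $V$ gives a realization with polynomial $p$.

**Proof of (c).** By Lemma 9(i), a polynomial in $\mathcal P$ determines its family $(T_k)$ up to order. For each pair $\{S,\bar S\}$ with $S\ne\bar S$, the number of $T_k$ equal to $S$ can be any of $0,\dots,m_S$. These choices are independent, which gives the formula. If $\mathbb F$ is algebraically closed, then $\mathbb K=\Omega=\mathbb F$. ∎

## 8. Proof of Theorem 2

By (Q1), $V$ is a direct sum of graded Jordan chains for $R$, each running from some degree $i$ to degree $d-i$. For such a chain put $n=d-2i$. On $V(n,t)$ we have
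$$Rv_{j-1}=a^{-1}\{j\}(a^2h_j-t)v_j.$$
This is nonzero for $1\le j\le n$, since $t/h_j\in S(d,t)$. So we can identify $V$ with a direct sum of modules $V(n,t)$, compatibly with $K$ and $A$.

For $n\geq1$ we have $1\notin S(n,t)$. Proposition 10, with $n$ in place of $d$, makes $V(n,t)$ a $\boxtimes_q$-module. It is defined over $\mathbb F$ because its flags are. For $n=0$, let all generators act as $1$.

Put $(x,y,z,w)=(x_{12},x_{20},x_{01},K)$. Then $y,w$ are invertible, and $(x,y)$, $(y,z)$, $(z,x)$ are Weyl pairs. The identities $tR_+=-qKR_-=-q^{-1}R_-K$ give
$$tz-q=w(t-qx),\qquad tz-q^{-1}=(t-q^{-1}x)w.$$
By [T, Proposition 17.4], any such quadruple gives a $t$-segregated module on which $x_{12},x_{20},x_{01},x_{31}$ act as $x,y,z,w$. This proves existence.

For uniqueness, suppose that $q^{2d+2}\ne1$. By §3, any structure as in the theorem is flagged, so its sides have the form (4). One of the defining equations of a $t$-segregated module is
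$$t(x_{01}-x_{31})=[x_{31},x_{12}]/\{1\}.$$
It gives $tR_+=-qKR_-$, and hence $R=a^{-1}(1-a^2t^{-1}qK)R_-$. The factor in parentheses is invertible on $U_1+\dots+U_d$. So $R_-$ and $R_+$ are determined. Together with $K$, they determine all four flags.

Finally, if $1$ or $a^2$ lay in $S(d,a)$, then $a^2=q^{2m}$ for some $|m|<d$. Two of the $\theta_i$ would then coincide. So $t=a$ is allowed. ∎
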